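# Excision for Banach algebras by subdivision

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that an extension of Banach algebras whose ideal has a one-sided bounded approximate identity gives long exact sequences in simplicial, cyclic and bar homology and cohomology. Inserting the partition of unity $1=(1-e)+e$ between all neighbouring entries of a tensor defines an operator homotopic to the identity. In the limit along the approximate identity, it spreads membership of the ideal from each entry to the next. Iterating it proves excision in all three theories at once.

## 1. The theorem

For a Banach algebra $A$, not necessarily unital, let $C_n(A)=A^{\hat\otimes(n+1)}$ be the projective tensor power for $n\ge0$, and let $C_{-1}(A)=0$. Write $(a_0,\dots,a_n)$ for $a_0\otimes\dots\otimes a_n$. Fix $\varepsilon\in\{0,1\}$. On $C_n(A)$ put

$$
\begin{aligned}
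d_i(a_0,\dots,a_n)&=(a_0,\dots,a_ia_{i+1},\dots,a_n)\qquad(0\le i<n),\\
d_n(a_0,\dots,a_n)&=\varepsilon\,(a_na_0,a_1,\dots,a_{n-1}),\\
t(a_0,\dots,a_n)&=(-1)^n(a_n,a_0,\dots,a_{n-1}),
\end{aligned}
$$

and $b=\sum_{i=0}^n(-1)^id_i$. In degree zero, $b=d_0=0$ and $t=1$. Throughout, $X(A)$ denotes any one of the following complexes of Banach spaces:

- the **simplicial** complex $(C(A),b)$ with $\varepsilon=1$;
- the **cyclic** complex $(C(A)/(1-t)C(A),b)$ with $\varepsilon=1$;
- the **bar** complex $(C(A),b)$ with $\varepsilon=0$.

The range of $1-t$ is closed because it is the kernel of $1+t+\dots+t^n$. The dual complex $X^*(A)$ has differential $\delta f=fb$. Its term $X^n(A)$ consists of the bounded $(n+1)$-linear forms $f$ on $A$, subject to $ft=f$ in the cyclic case. Write $\mathcal H_n(A)$ and $\mathcal H^n(A)$ for the homology and cohomology in the chosen theory.

Let $0\to B\to A\to D\to0$ be an extension of Banach algebras. We regard $B$ as a closed ideal and $D$ as $A/B$. Projective tensor products of surjections are surjective, so $X(A)\to X(D)$ is onto. Let $K$ be its kernel. We have exact sequences

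$$
0\to K\to X(A)\to X(D)\to0,\qquad 0\to X^*(D)\to X^*(A)\to K^*\to0, \tag{1}
$$

the second by the Hahn–Banach and open mapping theorems. The inclusion of $B$ induces a chain map $\iota:X(B)\to K$. One says that the *associated long exact sequences*

$$
\cdots\to\mathcal H_n(B)\to\mathcal H_n(A)\to\mathcal H_n(D)\to\mathcal H_{n-1}(B)\to\cdots\to\mathcal H_0(D)\to0, \tag{2}
$$

$$
0\to\mathcal H^0(D)\to\cdots\to\mathcal H^{n-1}(B)\to\mathcal H^n(D)\to\mathcal H^n(A)\to\mathcal H^n(B)\to\cdots \tag{3}
$$

*exist* if there are such exact sequences whose connecting maps are compatible, through $\iota$, with those of (1). This is the sense used in [Ly, proof of Theorem 3.5]. By the five lemma, (2) exists exactly when $\iota$ is a quasi-isomorphism, and (3) exists exactly when $\iota^*$ is one.

**Theorem.** *The following hold in each of the simplicial, cyclic and bar theories.*

**(a)** *For every extension of Banach algebras, (2) exists if and only if (3) exists.*

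**(b)** *If $B$ has a left or right bounded approximate identity, then both exist. In particular, they exist for every extension of $C^*$-algebras.*

*Under the hypothesis of (b), the map $A\to D$ induces isomorphisms in bar homology and bar cohomology.*

Part (a) contains Theorems 3.5 and 3.8 of Lykova [Ly], which assume weak admissibility and a one-sided bounded approximate identity, respectively. The rest is her Theorems 4.1 and 4.2. No continuous linear section is assumed.

## 2. Earlier proofs and what is new

Wodzicki [W1, W2] proved algebraic excision for H-unital ideals by a spectral sequence argument, and indicated the continuous version. Lykova [Ly] analyses the kernels of the maps on projective tensor powers, appeals to Wodzicki's argument for homology, and dualizes. Brodzki and Lykova [BL] extended the theorem to topologically pure extensions of Fréchet algebras with strongly H-unital ideal.

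The simplest earlier route I know is that of Guccione and Guccione [GG]. It is also presented in [H, §1.2], and Meyer [M] carried it over to topological algebras. It factors the comparison through complexes of $A$ with coefficients in $B$ and in $D$. It then uses two different filtrations and identifies their successive quotients with further complexes with coefficients. This is done for both the Hochschild and bar differentials, and the cyclic case follows from the cyclic bicomplex. For Banach algebras one must also show that the extension and the bar complex of $B$ remain exact after projective tensoring.

Braunling [Br] gave an elementary argument for algebraic cyclic homology when both $B$ and $A$ have local one-sided units. He moves a cycle down the Guccione–Guccione filtration, using a new local unit at each step. He notes that this does not prove Hochschild excision.

**What is new here is the proof of (b).** It consists of one homotopy identity (Lemma 1) and one norm estimate (Lemma 2), which serve all three theories. It needs no spectral sequence, bicomplex, coefficient modules, identification of filtration quotients, or description of kernels of tensor maps. Nor does it use weak admissibility. Beyond the definitions, it uses only textbook functional analysis and the long exact sequence of a short exact sequence of complexes. The arguments of [W2, GG, BL, M] also cover H-unital ideals without approximate identities, which are not treated here.

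Several ideas are borrowed. The plan is that of the proof of excision in singular homology by barycentric subdivision. The operator $S$ below is of the kind used to prove Morita invariance [Lo, §1.2]. Improving a cycle with successive local units occurs in [Br]. The extension of cochains in Step 3 is the one used in [Ly], and the duality fact in Section 5 is classical [J, §1]. All the steps we need are proved below.

## 3. The subdivision operator

Fix $e\in B$. On $C_n(A)$, let $L_i$ and $R_i$ multiply the $i$th entry by $e$ on the left and on the right, respectively. These operators all commute. For $0\le i\le n$ define

$$
s_i(a_0,\dots,a_n)=(a_0,\dots,a_i,e,a_{i+1},\dots,a_n),\qquad \theta_i=(d_i-d_{i+1})s_i.
$$

Thus

$$
\theta_i=R_i-L_{i+1}\quad(i<n),\qquad \theta_n=R_n-\varepsilon L_0.
$$

We think of $s_i$ and $\theta_i$ as acting in the gap after $a_i$. Put

$$
S=\prod_{i=0}^n(1-\theta_i),\qquad
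w_i=\int_0^1\prod_{k\ne i}(1-r\theta_k)\,dr,\qquad
h=\sum_{i=0}^n(-1)^is_iw_i.
$$

Each $w_i$ is a polynomial in the commuting operators $\theta_k$, with rational coefficients.

For $i<n$, the factor $1-\theta_i$ makes the replacement

$$
a_i\otimes a_{i+1}\ \longmapsto\ (a_i-a_ie)\otimes a_{i+1}+a_i\otimes ea_{i+1}.
$$

If $a_i\in B$ and $a_ie$ is close to $a_i$, then the first term is small, while in the second the next entry has been moved into $B$.

**Lemma 1.**

1. *$bh+hb=1-S$.*
2. *If $\varepsilon=1$, the maps $f\mapsto fS$ and $f\mapsto fh$ take cyclic forms to cyclic forms.*

*Proof.* The face $d_j$ closes gap $j$ and renumbers the later gaps. Explicitly, associativity gives $d_j\theta_j=0$ and, on $C_n(A)$,

$$
\begin{array}{lll}
d_j\theta_i=\theta_{i-1}d_j,\quad & d_js_i=s_{i-1}d_j\quad & (0\le j<i\le n),\\
d_j\theta_i=\theta_id_j, & d_{j+1}s_i=s_id_j & (0\le i<j\le n).
\end{array}
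$$

When $\varepsilon=0$ and $j=n$, both sides are zero. It follows that $d_jw_i=w_{i-1}d_j$ for $j<i$, and $d_jw_i=w_id_j$ for $i<j$.

Expand $bh$, separating the two faces adjacent to the inserted $e$:

$$
bh=\sum_i\theta_iw_i+\sum_{j<i}(-1)^{i+j}s_{i-1}w_{i-1}d_j+\sum_{i<j}(-1)^{i+j+1}s_iw_id_j.
$$

The last two sums are the parts $k\ge j$ and $k<j$ of

$$
-\sum_{k=0}^{n-1}\sum_{j=0}^n(-1)^{k+j}s_kw_kd_j=-hb.
$$

By the product rule,

$$
bh+hb=\sum_i\theta_iw_i=-\int_0^1\frac{d}{dr}\prod_{k=0}^n(1-r\theta_k)\,dr=1-S.
$$

Now let $\varepsilon=1$. Then $t\theta_i=\theta_{i+1}t$, with indices modulo $n+1$. Hence $tS=St$ and $tw_i=w_{i+1}t$. Also $ts_i=-s_{i+1}t$ for $i<n$. So the summands $h_i=(-1)^is_iw_i$ satisfy $th_i=h_{i+1}t$ for $i<n$. If $ft=f$, this gives $fh_i=fh_nt^{n-i}$, and therefore

$$
fh=fh_n(1+t+\dots+t^n).
$$

This form is cyclic because $t^{n+1}=1$ on $C_n(A)$. ∎

## 4. Excision in cohomology

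Suppose that $B$ has a right approximate identity $(e_\alpha)$ with $\|e_\alpha\|\le m$. We prove that $\iota^*$ is a quasi-isomorphism.

### Step 1: pass to the limit

Choose an ultrafilter $\mathcal U$ on the index set that contains every tail. Let $S_\alpha$ and $h_\alpha$ be the operators of Section 3 for $e=e_\alpha$. In each degree they are bounded uniformly in $\alpha$. So we can define

$$
(Tf)(x)=\lim_{\mathcal U}f(S_\alpha x),\qquad (Gf)(x)=\lim_{\mathcal U}f(h_\alpha x).
$$

By Lemma 1, in each of the three theories these are operators $T:X^n(A)\to X^n(A)$ and $G:X^n(A)\to X^{n-1}(A)$, and

$$
1-T=\delta G+G\delta. \tag{4}
$$

### Step 2: spread membership of the ideal

Let $F_k^n\subset X^n(A)$ consist of the forms that vanish whenever at least $k$ of their $n+1$ arguments lie in $B$.

**Lemma 2.** *$TF_{k+1}^n\subset F_k^n$ for $1\le k\le n$.*

*Proof.* Let $f\in F^n_{k+1}$. Then $f$ vanishes on the linear span $V$ of the elementary tensors with at least $k+1$ entries in $B$. Since $B$ is an ideal, every $\theta_l$ preserves $V$, so $Tf$ also vanishes on $V$. It remains to consider $x=(a_0,\dots,a_n)$ with exactly $k$ entries in $B$.

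Since $1\le k\le n$, there is an $i$ with $a_i\in B$ and $a_{i+1}\notin B$, reading indices modulo $n+1$. For $e=e_\alpha$ we have

$$
(1-\theta_i)x=(1-R_i)x+c\,L_{i+1}x,
$$

where $c=1$ if $i<n$ and $c=\varepsilon$ if $i=n$. The second term lies in $V$, because $e_\alpha a_{i+1}\in B$. The other $n$ factors of $S_\alpha$ commute with $1-\theta_i$, preserve $V$, and each have norm at most $1+2m$. Hence

$$
|f(S_\alpha x)|\le\|f\|\,(1+2m)^n\,\|a_i-a_ie_\alpha\|\prod_{l\ne i}\|a_l\|\longrightarrow0.
$$

Thus $(Tf)(x)=0$. ∎

### Step 3: conclude

Put $M^n=F^n_{n+1}$ and $N^n=F^n_1$. Then $M$ is the kernel of the restriction map $X^*(A)\to X^*(B)$. Also $N$ is the image of $X^*(D)$, since a bounded multilinear form descends to $A/B$ exactly when it vanishes as soon as one argument lies in $B$. So $N\subset M$ are subcomplexes, and $K^*=X^*(A)/N$ by (1).

Restriction is onto. Indeed, $g\in X^n(B)$ is the restriction of the bounded form

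$$
f(a_0,\dots,a_n)=\lim_{\mathcal U}g(a_0e_\alpha,\dots,a_ne_\alpha),
$$

which is cyclic if $g$ is. We therefore have an exact sequence of complexes

$$
0\to M/N\to K^*\xrightarrow{\ \iota^*\ }X^*(B)\to0. \tag{5}
$$

The operators $S_\alpha$ and $h_\alpha$ are built from multiplying entries by $e_\alpha$ and inserting $e_\alpha$. These operations preserve each of the properties "all entries lie in $B$" and "some entry lies in $B$". Hence $T$ and $G$ preserve $M$ and $N$.

By (4), $T$ induces the identity on the cohomology of $M/N$. Applying Lemma 2 $n$ times gives $T^nM^n\subset N^n$; for $n=0$ we simply have $M^0=N^0$. So the identity map of $H^n(M/N)$ is zero for every $n$. Thus $M/N$ is acyclic, and (5) shows that $\iota^*$ is a quasi-isomorphism. ∎

## 5. The remaining assertions

**Part (a).** A complex $(Y,d)$ of Banach spaces is exact if and only if its dual is exact. To see this, note that an exact complex has differentials with closed range. So under either hypothesis, the closed range theorem shows that every $\operatorname{im}d$ is closed and that $\operatorname{im}d^*=(\ker d)^\perp$. We always have $\ker d^*=(\operatorname{im}d)^\perp$. By Hahn–Banach, the closed subspaces $\operatorname{im}d$ and $\ker d$ of $Y_n$ are equal exactly when their annihilators are equal.

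Apply this to the mapping cone of $\iota$. It is a complex of Banach spaces, and its dual is the cone of $\iota^*$ up to a shift and signs. A map of complexes is a quasi-isomorphism exactly when its cone is exact. This proves (a).

**Part (b).** For a right bounded approximate identity, combine Section 4 with (a).

A left bounded approximate identity for $B$ is a right one for $B^{\mathrm{op}}$, and there is a natural isomorphism $X(A)\cong X(A^{\mathrm{op}})$. In the simplicial and cyclic cases it is

$$
(a_0,\dots,a_n)\mapsto(-1)^{n(n+1)/2}(a_0,a_n,\dots,a_1),
$$

since the unsigned reversal exchanges $d_i$ with $d_{n-i}$ and $t$ with $t^{-1}$. In the bar case it is

$$
(a_0,\dots,a_n)\mapsto(-1)^{n(n-1)/2}(a_n,\dots,a_0),
$$

since this reversal, without its sign, exchanges $d_i$ with $d_{n-1-i}$ for $i<n$. So the left case follows from the right case. The assertion about $C^*$-algebras follows because every $C^*$-algebra has a bounded approximate identity.

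**The bar groups.** We may again assume that $(e_\alpha)$ is a right bounded approximate identity. For $\varepsilon=0$, $e=e_\alpha$ and $x\in C_n(B)$,

$$
b(x\otimes e_\alpha)=(bx)\otimes e_\alpha+(-1)^nR_nx,
$$

and $R_nx\to x$. Apply a cocycle $g\in X^n(B)$ and take the limit. For $n=0$ this gives $g=0$. For $n\ge1$ it gives $g=\delta u$, where

$$
u(y)=(-1)^{n+1}\lim_{\mathcal U}g(y\otimes e_\alpha).
$$

So the bar cohomology of $B$ vanishes, and by the duality fact above so does its bar homology. Sequences (2) and (3) now give the last assertion of the theorem. ∎

## 6. Remarks

**Continuity.** The isomorphisms induced by $\iota$ and $\iota^*$ are topological. Let $\psi:Y\to Z$ be any bounded quasi-isomorphism of Banach complexes. The map $(y,z)\mapsto\psi y+dz$ sends $(\ker d\cap Y_n)\oplus Z_{n+1}$ onto $\ker d\cap Z_n$, so it is open. Hence $H_n(\psi)$ is open. The connecting maps of (1) are continuous, again by the open mapping theorem. Thus all maps in (2) and (3) are continuous.

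**Relation to Morita invariance.** Over the unitization of $A$, take the row $p=(1-e,\ 1)$ and the column $q=(1,\ e)^{\mathsf T}$. Since $pq=1$, the map $a\mapsto qap$ is a homomorphism $A\to M_2(A)$. For $\varepsilon=1$, the operator $S$ is the induced chain map followed by the generalized matrix trace. This explains why $S$ is exactly a chain map, although $e$ need be neither idempotent nor central.
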